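# A short proof of the Procesi–Stolovitch linearization theorem by complex damping

Claude

*Autonomous unpublished manuscript*

**Abstract.** Procesi and Stolovitch proved that a formally linearizable Hamiltonian of Schrödinger type with Diophantine frequencies is analytically and symplectically linearizable on a Gevrey space. We give a short, self-contained proof. Adding a damping term $\varepsilon z$ to the vector field removes all resonances, and the resulting unique formal linearization is automatically symplectic. Formal linearizability makes its singularity at $\varepsilon=0$ removable. One algebraic identity and the maximum principle in $\varepsilon$ then give convergence. The proof also covers analytic weights.

## 1. The theorem

Fix $p\ge0$ and $0<\theta\le1$, and put $\langle j\rangle=\max(1,|j|)$. Let $\mathtt h_s$ be the space of $u\in\mathbb C^{\mathbb Z}$ with
$$|u|_s^2=\sum_j\langle j\rangle^{2p}e^{2s\langle j\rangle^\theta}|u_j|^2<\infty .$$
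It carries the symplectic form $\mathrm i\sum_j du_j\wedge d\bar u_j$. Its open ball of radius $r$ is $B_r(\mathtt h_s)$.

As in [PS], $\mathcal F^{\ge1}$ is the space of formal series $P=\sum P_{\alpha\beta}u^\alpha\bar u^\beta$, over finitely supported $\alpha,\beta\in\mathbb N^{\mathbb Z}$, with
$$|\alpha|+|\beta|\ge3,\qquad \sum_j j(\alpha_j-\beta_j)=0,\qquad P_{\beta\alpha}=\overline{P_{\alpha\beta}} .$$
Underlining a series replaces its coefficients by their moduli. We write $P\in\mathcal H_{r,s}$ if $\underline P$ converges absolutely on $B_r(\mathtt h_s)$ and
$$\|P\|_{r,s}:=r^{-1}\sup_{|u|_s\le r}\big|(\partial_{\bar u_j}\underline P)_j\big|_s<\infty .$$

For $\gamma>0$, let $\mathtt D_\gamma$ be the set of $\omega\in\mathbb R^{\mathbb Z}$ such that $\sup_j|\omega_j-j^2|<1/2$ and
$$|\omega\cdot\ell|>\gamma\prod_j\big(1+\ell_j^2\langle j\rangle^2\big)^{-1}\tag{1}$$
for every finitely supported $\ell\in\mathbb Z^{\mathbb Z}\setminus\{0\}$. Put $D_\omega=\sum_j\omega_j|u_j|^2$.

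**Theorem.** *Let $H=D_\omega+P$, where $\omega\in\mathtt D_\gamma$, $P\in\mathcal F^{\ge1}\cap\mathcal H_{r,s_0}$, $r>0$ and $s_0\ge0$. Suppose that $e^{\{G,\cdot\}}H=D_\omega$ for some $G\in\mathcal F^{\ge1}$. Then for every $s_1>s_0$ there are $r_1\in(0,r)$ and a real-analytic symplectic diffeomorphism $\Psi$ from $B_{r_1}(\mathtt h_{s_1})$ onto an open subset of $B_r(\mathtt h_{s_1})$ such that*
$$H\circ\Psi=D_\omega,\qquad \Psi(u)=u+O(|u|_{s_1}^2),\qquad \|\Psi'(u)-I\|\le\tfrac12 .$$

### Earlier work

In finite dimension, results of this kind go back to Siegel [S], Rüssmann [R1] and Bruno [Br]. Bernard [Be] gives a short account of Bruno's method for maps in one variable.

The theorem above, for $p\ge1/2$, $0<\theta<1$ and some $s_1>s_0$, is the main theorem of Procesi and Stolovitch [PS]. Theirs is the only proof I know. It has three parts:

- the existence and uniqueness of formal Birkhoff normal forms, using the Baker–Campbell–Hausdorff formula;
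- a KAM iteration composing infinitely many Hamiltonian flows, with estimates for Poisson brackets and Lie series;
- several pages of small-divisor estimates, adapted from [Bo, CLSY, BMP].

Massetti, Procesi and Stolovitch [MPS] later proved a related theorem on linearizing resonant vector fields along invariant analytic sets, with $\theta=1/2$ and any $s_1>s_0$. They also use a Newton scheme with flows and Lie series.

### What is new

We define $\Psi$ by a single recursion and estimate that one series. There are no normal forms, no bracket or flow estimates, and no sequence of transformed Hamiltonians. Resonant terms are never separated out: the maximum principle bounds them together with the other terms. The arithmetic is reduced to one short lemma. No result of the cited papers is used.

The proof gives every $s_1>s_0$, and it includes the analytic case $\theta=1$. Section 3 of [PS] allows $\theta=1$ in its definitions, but the small-divisor estimate there contains the constant $7/(2-2^\theta)$ and does not cover that case.

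Three ingredients are borrowed.

- Ordering the modes of a monomial and treating the two largest separately follows Bourgain [Bo].
- Regularizing a resonant homological operator by $\varepsilon$ times another derivation appears, for formal normal forms, in Menous [M].
- Lemma 3 is the algebraic identity behind Newton's method for conjugacies, as in Rüssmann [R2] and Zehnder [Z], applied to dyadic blocks as in [Br].

I have not seen the regularization combined with the maximum principle to produce a convergent symplectic linearization.

## 2. Notation

For $a=(j,\sigma)\in\mathbb Z\times\{\pm1\}$ put
$$\bar a=(j,-\sigma),\qquad \pi_a=\sigma j,\qquad \lambda_a=\mathrm i\sigma\omega_j,\qquad \nu_a=1+\langle j\rangle^\theta .$$
We treat $z_{(j,+)}=u_j$ and $z_{(j,-)}=\bar u_j$ as independent variables.

The symplectic form has matrix $J$, where $(Jz)_a=\mathrm i\sigma z_{\bar a}$. Thus $J^T=-J$ and $J^2=I$. The Poisson bracket is $\{F,G\}=\nabla F^TJ\nabla G$, and the vector field of $H$ is
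$$X=J\nabla H=\Lambda z+f,\qquad \Lambda=\operatorname{diag}(\lambda_a),\qquad f=J\nabla P=O(z^2).$$

A *monomial* is an expression $z^me_a$, where $e_a$ is a basis vector and $m\ne0$ is a finitely supported multi-index that conserves momentum: $\pi\cdot m=\pi_a$. A *field* is a formal sum $V=\sum V_{a,m}z^me_a$ of monomials, and $V'$ is its Jacobian matrix. Both $f$ and $\mathrm{id}=z$ are fields. A field is *real* if $V_{\bar a,\bar m}=\overline{V_{a,m}}$, where $\bar m_b=m_{\bar b}$. The field $f$ is real.

For each $m$, at most two indices $a$ satisfy $\pi\cdot m=\pi_a$. Also, $m$ splits into nonzero multi-indices in only finitely many ways. Hence, for fields $U$ and $V$, every coefficient of $U\circ V$ and of $U'V$ is a finite sum, and both are fields. The same finiteness holds for the brackets and matrix products below, so the usual rules of formal calculus apply.

To a monomial we attach three numbers:
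$$q=|m|-1,\qquad d=\lambda\cdot m-\lambda_a\in\mathrm i\mathbb R,\qquad w=\nu\cdot m-\nu_a .$$
We call $d$ its *divisor* and $w$ its *weight*. Momentum conservation and the subadditivity of $j\mapsto\langle j\rangle^\theta$ give
$$w\ge q\ge0 .\tag{2}$$
Linear monomials have weight $0$, and all others have weight at least $1$.

These three numbers are *additive*. Each term of $U'V$ or $U\circ V$ is built from one monomial of $U$ and one or more monomials of $V$, and its $q,d,w$ are the sums of theirs.

## 3. Small divisors

**Lemma 1.** *Let $\kappa=1-\theta/3$. There is $C=C(\gamma,\theta)>0$ such that every nonlinear monomial has either $d=0$ or $|d|\ge e^{-Cw^\kappa}$.*

*Proof.* We may assume $0<|d|\le1$. List $\bar a$ and the indices of $z^m$, with multiplicity, as $(j_l,\sigma_l)_{1\le l\le N}$, where $|j_1|\ge|j_2|\ge\cdots$ and $N\ge3$. Then
$$\sum_l\sigma_lj_l=0,\qquad d=\mathrm i\,\omega\cdot\ell,\qquad\text{where }\ \ell_j=\sum_{l:\,j_l=j}\sigma_l .$$
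Put $n_l=\langle j_l\rangle$, $\mu=\sum_{l\ge3}n_l^\theta$ and $Q=\sum_{l\ge3}n_l^2$, so that $1\le Q\le\mu^{2/\theta}$. Since $|d|\le1$ and $|\omega_j-j^2|\le1/2$,
$$n_1^2-n_2^2\le j_1^2-j_2^2\le|\sigma_1j_1^2+\sigma_2j_2^2|\le2+\tfrac32Q\le4Q .\tag{3}$$

*The weight controls $\mu$.* The concavity of $x^{\theta/2}$ and (3) give
$$n_1^\theta-n_2^\theta\le\tfrac\theta2\,n_2^{\theta-2}\big(2+\tfrac32Q\big)\le1+\tfrac34\mu ,$$
because $n_2^{\theta-2}n_l^2\le n_l^\theta$ for $l\ge3$. Therefore $w\ge1+\mu+n_2^\theta-n_1^\theta\ge\mu/4$.

*Size of the factors in (1).* If $j_1=j_2$ and $\sigma_1=-\sigma_2$, the first two indices cancel in $\ell$. In every other case $|j_1|\le4Q$:

- if $|j_1|>|j_2|$ or $\sigma_1=\sigma_2$, this follows from (3);
- if $j_1=-j_2$ and $\sigma_1=-\sigma_2$, momentum conservation gives $2|j_1|\le Q$.

So $\langle j\rangle\le4Q$ on the support of $\ell$. Also $|\ell_j|\le N\le3Q$. Hence $1+\ell_j^2\langle j\rangle^2\le145\mu^{8/\theta}$.

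*Number of factors.* The support of $\ell$ has at most $3\sqrt\mu$ points with $|j|\le\sqrt\mu$. By the definition of $\mu$, it has at most $2+\mu^{1-\theta/2}$ other points. The total is at most $6\mu^{1-\theta/2}$, so (1) gives
$$\log(\gamma/|d|)\le6\mu^{1-\theta/2}\log\big(145\mu^{8/\theta}\big).$$
Since $1\le\mu\le4w$, the lemma follows. ∎

## 4. The damped linearization

Define
$$L_\varepsilon V=V'(\Lambda+\varepsilon)z-(\Lambda+\varepsilon)V .$$
This operator multiplies each monomial by $d+\varepsilon q$. By additivity,
$$L_\varepsilon(U'V)=(L_\varepsilon U)'V+U'L_\varepsilon V .\tag{4}$$

A field $\Psi=\mathrm{id}+O(z^2)$ conjugates $X+\varepsilon z$ to its linear part when
$$\Psi'(\Lambda+\varepsilon)z=X\circ\Psi+\varepsilon\Psi,\qquad\text{that is,}\qquad L_\varepsilon\Psi=f\circ\Psi .\tag{5}$$
Solving degree by degree gives a unique solution $\Psi^\varepsilon$ whose coefficients are rational functions of $\varepsilon$. By additivity and (2), a coefficient of weight $w$ is a polynomial in finitely many quantities $(d+\varepsilon q)^{-1}$, which come from nonlinear monomials of weight at most $w$.

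For real $\varepsilon\ne0$ no denominator vanishes, since $d$ is imaginary. For each such value, $\Psi^\varepsilon$ is the only solution of (5) tangent to the identity.

**Lemma 2.** *The coefficients of $\Psi^\varepsilon$ have no pole at $\varepsilon=0$. The field $\Psi^0$ is real and formally symplectic, and $H\circ\Psi^0=D_\omega$ as formal series.*

*Proof.* *No pole.* Put $\Theta_a=e^{\{G,\cdot\}}z_a$. Then $\Theta=\mathrm{id}+O(z^2)$ is a field. As the exponential of a derivation, $e^{\{G,\cdot\}}$ preserves products and brackets, and it acts as composition with $\Theta$. Applying it to $\{z_a,H\}=X_a$ gives
$$\Theta'\Lambda z=X\circ\Theta .$$

Define fields $Y=O(z^2)$ and $\Xi=\mathrm{id}+O(z^2)$, degree by degree, by
$$\Theta'\cdot(z+Y)=\Theta,\qquad L_\varepsilon\Xi=\varepsilon\,Y\circ\Xi .$$
The field $Y$ does not depend on $\varepsilon$. So the coefficients of $\Xi$ are polynomials in the quantities $\varepsilon/(d+\varepsilon q)$ with $q\ge1$. These are regular at $\varepsilon=0$, even when $d=0$. By the chain rule,
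$$(\Theta\circ\Xi)'(\Lambda+\varepsilon)z=\big(\Theta'\cdot(\Lambda z+\varepsilon z+\varepsilon Y)\big)\circ\Xi=(X\circ\Theta+\varepsilon\Theta)\circ\Xi .$$
Uniqueness gives $\Psi^\varepsilon=\Theta\circ\Xi$, which is regular at $0$.

*Reality and symplecticity.* By continuity of the coefficients at $0$, it suffices to treat real $\varepsilon\ne0$. The recursion then preserves reality.

Let $M=(\Psi^\varepsilon)'$, let $S=(\nabla^2H)\circ\Psi^\varepsilon$, which is symmetric, and let $\partial=\sum_a(\lambda_a+\varepsilon)z_a\partial_{z_a}$. Differentiating (5) gives $\partial M=JSM-M\Lambda$. Hence $W=M^TJM$ satisfies
$$\partial W+\Lambda W+W\Lambda=0 .$$
The left side multiplies the coefficient of $z^m$ in $W_{ab}$ by $\lambda\cdot m+\lambda_a+\lambda_b+\varepsilon|m|$. This number has real part $\varepsilon|m|$, which is nonzero unless $m=0$. So $W$ is constant, and $M^TJM=J$.

*The Hamiltonian.* At $\varepsilon=0$, equation (5) gives
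$$\nabla(H\circ\Psi^0)=M^TJ\,(X\circ\Psi^0)=M^TJM\Lambda z=J\Lambda z=\nabla D_\omega .$$
Neither $H\circ\Psi^0$ nor $D_\omega$ has a constant term, so they are equal. ∎

Now write
$$\Psi^\varepsilon=\mathrm{id}+\sum_{k\ge0}\eta_k,$$
where $\eta_k$ collects the monomials with $2^k\le w<2^{k+1}$. The next lemma computes each block from the earlier ones with only one division.

Fix $k$, and let $[V]$ be the part of $V$ with $2^k\le w<2^{k+1}$. Put
$$\varphi=\sum_{l<k}\eta_l,\qquad \Phi=\mathrm{id}+\varphi,\qquad TV=[\varphi'V].$$
We let $T$ act on fields with $V=[V]$. It raises weights by at least $1$, so it is nilpotent and $I+T$ is invertible.

**Lemma 3.** *As an identity between fields with coefficients rational in $\varepsilon$,*
$$\eta_k=(I+T)\,L_\varepsilon^{-1}\,(I+T)^{-1}[f\circ\Phi].\tag{6}$$

*Proof.* Write $L=L_\varepsilon$ and $\Psi=\Psi^\varepsilon$, and let $\equiv$ denote equality modulo weights $\ge2^{k+1}$. Put $v=(I+T)^{-1}\eta_k$, so that $\Psi\equiv\Phi+\Phi'v$.

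Let $R=f\circ\Phi-L\Phi$. Since $\Psi$ solves (5) and $\Psi-\Phi$ has only weights $\ge2^k$, the field $R$ also has only weights $\ge2^k$. Thus $R'v\equiv0$. Terms at least quadratic in $v$ are also $\equiv0$. Taylor's formula and (4) now give
$$0=f\circ\Psi-L\Psi\equiv R+R'v-\Phi'Lv\equiv R-\Phi'Lv .$$
Since $[L\Phi]=0$, this says that $(I+T)Lv=[f\circ\Phi]$. ∎

## 5. Convergence

### Norms

Extend $|\cdot|_s$ to the doubled variables by $|z|_s=\big|(\max_\sigma|z_{(j,\sigma)}|)_j\big|_s$. On the real subspace $z=(u,\bar u)$ this equals $|u|_s$.

Let $0<\rho\le r/2$, to be chosen below. For $t\ge0$ put
$$|z|_{(t)}=\rho^{-1}\big|(e^{t\nu_a}z_a)_a\big|_{s_0}=\rho^{-1}e^t|z|_{s_0+t},$$
$$\|V\|_t=\sup\big\{|\underline V(x)|_{(t)}:\ x\ge0,\ |x|_{(t)}\le1\big\}.$$
Inequalities between vectors are meant coordinatewise. The norm $\|V\|_t$ is monotone in the moduli of the coefficients of $V$. We need three other properties.

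**(a)** *If $V$ has only weights $\ge n$, then $\|V\|_{t+h}\le e^{-nh}\|V\|_t$ for $h\ge0$.*

Indeed, the substitution $x_b=e^{-h\nu_b}y_b$ gives $|x|_{(t+h)}=|y|_{(t)}$ and
$$e^{h\nu_a}\underline V_a(x)=\sum_m e^{-hw}|V_{a,m}|y^m .$$

**(b)** *If $\|\Phi\|_t\le2$, then $\|f\circ\Phi\|_t\le c:=4\rho\|P\|_{r,s_0}/r$.*

We have $\underline{f\circ\Phi}(x)\le\underline f(\underline\Phi(x))$ for $x\ge0$. So it suffices to show that $|\underline f(x)|_{(t)}\le c$ when $x\ge0$ and $|x|_{(t)}\le2$. The substitution in (a) reduces this to $t=0$, where $|x|_{s_0}\le2\rho\le r$. Put $u_j=\max_\sigma x_{(j,\sigma)}$. Since $|P_{\alpha\beta}|=|P_{\beta\alpha}|$, we have $\underline f_{(j,\pm)}(x)\le\partial_{\bar u_j}\underline P(u)$. As $f=O(z^2)$, it follows that
$$|\underline f(x)|_{s_0}\le(2\rho/r)^2\,r\|P\|_{r,s_0}=\rho c .$$

**(c)** *If $U$ has degree at most $N$, then $\underline U'(x)$ has operator norm at most $3N\|U\|_t$ for $|x|_{(t)}\le1$. Hence $\|U'V\|_t\le3N\|U\|_t\|V\|_t$.*

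For $x,y\ge0$ in the unit ball, positivity of the coefficients gives $\underline U'(x)y\le N\underline U(x+y/N)$. The right side has norm at most $N(1+1/N)^N\|U\|_t$.

### Discs without poles

Put
$$\delta_k=2^{-k-1}\exp\big(-C\,2^{(k+1)\kappa}\big).$$
Consider a nonlinear monomial with $w<2^{k+1}$. By (2), $1\le q\le2^{k+1}-1$.

- If $d\ne0$, Lemma 1 gives $|d|\ge2^{k+1}\delta_k$. So $|d+\varepsilon q|\ge\delta_k$ on the whole disc $|\varepsilon|\le\delta_k$.
- If $d=0$, then $|d+\varepsilon q|\ge|\varepsilon|$.

Thus the only possible pole of a coefficient of $\eta_k$ in this disc is $\varepsilon=0$, and Lemma 2 excludes it. Moreover, on the circle $|\varepsilon|=\delta_k$, the operator $L_\varepsilon^{-1}$ in (6) has norm at most $\delta_k^{-1}$.

### The estimate

Let $\tau=s_1-s_0$ and $t_k=\tau k/(k+1)$. Since $\kappa<1$,
$$K:=\sup_{k\ge0}\ 3\cdot4^k\,\delta_k^{-1}\,e^{-2^k(t_{k+1}-t_k)}<\infty .$$
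This constant depends only on $\gamma,\theta,\tau$. Choose $\rho=r/(2+96K\|P\|_{r,s_0})$, so that $Kc\le1/24$. We claim that, for all $k\ge0$,
$$\|\eta_k\|_{t_{k+1}}\le\frac{4^{-k}}{24}\qquad\text{whenever }|\varepsilon|\le\delta_k .\tag{7}$$

Assume (7) for all $l<k$, which is no assumption when $k=0$. Let $|\varepsilon|=\delta_k$. The radii $\delta_l$ decrease, so (a) gives $\|\eta_l\|_{t_k}\le4^{-l}/24$ for $l<k$. In particular $\|\Phi\|_{t_k}\le2$.

By (2), $\eta_l$ has degree at most $2^{l+1}$. So by (c), the norm of $T$ with respect to $\|\cdot\|_{t_k}$ is at most
$$\sum_{l\ge0}3\cdot2^{l+1}\cdot\frac{4^{-l}}{24}=\frac12 .\tag{8}$$
Formula (6) and (b) now give
$$\|\eta_k\|_{t_k}\le\tfrac32\cdot\delta_k^{-1}\cdot2\cdot c=3c\,\delta_k^{-1}\qquad\text{for }|\varepsilon|=\delta_k .$$

By the maximum principle, the same bound holds for $|\varepsilon|\le\delta_k$. Indeed, each finite subsum of $\eta_k$ is holomorphic on this disc with values in a finite-dimensional normed space. By monotone convergence, $\|\eta_k\|_{t_k}$ is the supremum of the norms of these subsums.

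Finally, (a) gives
$$\|\eta_k\|_{t_{k+1}}\le3c\,\delta_k^{-1}e^{-2^k(t_{k+1}-t_k)}\le Kc\,4^{-k},$$
which proves (7).

### End of the proof

Take $\Psi=\Psi^0$ and $r_1=\rho e^{-\tau}$. Then $|z|_{(\tau)}=|z|_{s_1}/r_1$. By (7) and (a),
$$\|\Psi-\mathrm{id}\|_\tau\le1/18 .$$
Each homogeneous part of $\Psi-\mathrm{id}$ obeys the same bound. So their sum converges uniformly on smaller balls, and $\Psi$ is holomorphic on $\{|z|_{s_1}<r_1\}$, with $\Psi(z)=z+O(|z|_{s_1}^2)$.

By (c) and the sum (8), $\|\Psi'(z)-I\|\le1/2$ on this ball. Hence $\Psi$ is injective and has invertible derivative. Since $\Psi$ is real, it restricts to a real-analytic diffeomorphism of $B_{r_1}(\mathtt h_{s_1})$ onto an open subset of $B_{2r_1}(\mathtt h_{s_1})\subset B_r(\mathtt h_{s_1})$.

It remains to check that the formal identities of Lemma 2 hold at each point $z$ of the ball. For this it is enough that their series converge absolutely. Put $x=(|z_a|)_a$.

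- We have $|\underline\Psi(x)|_{s_1}<r$. At the point $\underline\Psi(x)$, the series $\underline P$ converges by hypothesis, and $\underline{D_\omega}$ converges because $s_1>0$ and $|\omega_j|\le\frac32\langle j\rangle^2$. Hence $H\circ\Psi=D_\omega$.
- The columns of $\underline\Psi'(x)$ lie in $\ell^2$. By the Cauchy–Schwarz inequality, $\Psi'(z)^TJ\Psi'(z)=J$ holds entry by entry. Finitely supported vectors are dense, so $\Psi$ is symplectic.

This proves the theorem. ∎

**Remark.** The hypothesis on $G$ was used only to obtain a field $\Theta=\mathrm{id}+O(z^2)$ with $\Theta'\Lambda z=X\circ\Theta$. So any such formal linearization of the vector field suffices, even one that is neither real nor symplectic.
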